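\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cay}{\mathop{\mathsf{Cay}}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\title[Unique hamiltonian circles and infinitely many ends]
{Vertex-transitive graphs with a unique hamiltonian circle
and infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.\,Miraftab and D.\,W.\,Morris determined the vertex-transitive graphs with
finitely many ends that have a unique hamiltonian circle. We treat an arbitrary
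number of ends. Every such graph is a Cayley graph, and we list all of the
groups and all of the circles that occur. Each of these circles bounds an
outerplanar Cayley graph of the same group. However, the original graph need
not be outerplanar, which answers a question of Miraftab and Morris: there is a
cubic counterexample, and there are $k$-connected ones for every~$k$. Finally,
the generating sets that make the circle unique can be recognized by an
algorithm, but recognizing them is coNP-hard.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{hamiltonian circle} in a connected, locally finite graph~$X$ is a
subspace of the Freudenthal compactification~$|X|$ that is homeomorphic to~$S^1$
and passes through every vertex. When $X$ is finite, this is a hamiltonian cycle.
J.\,Sheehan's conjecture \cite{Sheehan} predicts that a finite regular graph with
exactly one hamiltonian cycle is a cycle. (See \cite{LLN} for recent progress.)
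M.\,\v{S}ajna and A.\,Wagner \cite{SW} verified this for vertex-transitive graphs.
Infinite graphs behave differently, and the vertex-transitive ones were studied by
B.\,Miraftab and D.\,W.\,Morris.

\begin{notation}
The free group $F_n$ has basis $A=\{a_1,\ldots,a_n\}$. The \emph{surface words}
of~$F_n$ are $a_1^2a_2^2\cdots a_n^2$ and, if $n$ is even,
$[a_1,a_2]\cdots[a_{n-1},a_n]$. (For $n=0$, these are the empty word.)
\end{notation}

\begin{thm}[Miraftab and Morris \cite{MM}]\label{MMthm}
\leavevmode
\begin{enumerate}
\item A vertex-transitive graph with finitely many ends has a unique hamiltonian
circle if and only if it is a cycle, the two-way-infinite ladder, or the square of
the two-way-infinite path.
\item If $n\ge2$ and $s$ is a surface word, then $\cay(F_n;s^{\pm1})$ is the only
hamiltonian circle of $\cay(F_n;A^{\pm1}\cup\{s^{\pm1}\})$.
\end{enumerate}
\end{thm}

(The uniqueness in the second part is due to A.\,Georgakopoulos.) Their paper also
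contains examples on free products of two finite cyclic groups, due to S.\,Legge.

We call $X$ \emph{outerplanar} if $|X|$ embeds in a closed disk so that the
boundary of the disk is a hamiltonian circle. K.\,Heuer \cite{Heuer} showed that
such a graph has no other hamiltonian circle. The graphs of Theorem~\ref{MMthm}
are outerplanar, so the following questions arose.

\begin{question}[{\cite[\S1]{MM}}]\label{MMq}
\leavevmode
\begin{enumerate}
\item\label{MMq-outer} Must a vertex-transitive graph with a unique hamiltonian
circle be outerplanar?
\item\label{MMq-word} If $\cay(F_n;s^{\pm1})$ is a hamiltonian circle, must $s$ be
the image of a surface word under an automorphism of~$F_n$?
\end{enumerate}
\end{question}

We answer both, as part of a classification that makes no assumption on the number
of ends. Here is the list on which it is based.

\begin{definition}\label{StandardDefn}
For $k\ge0$ and integers $m_1,\ldots,m_k\ge2$, let
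\[ W(m_1,\ldots,m_k)=\langle\,c_0,\ldots,c_k \mid
   c_i^2=1\ (0\le i\le k),\ (c_{i-1}c_i)^{m_i}=1\ (1\le i\le k)\,\rangle . \]
Choose $n,r,t\ge0$ and a surface word $u$ of~$F_n$, and let
\[ K=F_n*\langle x_1\rangle*\cdots*\langle x_r\rangle*L_1*\cdots*L_t,
   \qquad w=u\,x_1\cdots x_r\,e_1\cdots e_t , \]
where each $x_i$ has finite order at least~$2$, and each $L_j$ is an HNN extension
\[ L_j=\langle\, W(m_1,\ldots,m_k),\,e_j\mid e_jc_ke_j^{-1}=c_0\,\rangle \]
(with parameters that may depend on~$j$). A \emph{standard pair} $(G,C)$ consists
of a group~$G$ of order at least~$3$ and a $2$-regular graph~$C$ on~$G$, such that,
up to a group isomorphism, either
\begin{enumerate}
\item $G=K$ and $C=\cay(G;w^{\pm1})$, or
\item $G=K*W(m_1,\ldots,m_k)$ and $C=\cay(G;c_0,\,wc_kw^{-1})$, where $c_0$
and~$c_k$ are taken from the last free factor.
\end{enumerate}
\end{definition}

Geometrically, $G$ is the fundamental group of a compact $2$-orbifold with connected
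boundary, and $C$ is the boundary of the universal cover.

\begin{thm}\label{Invariant}
Let $C$ be a $2$-factor of a Cayley graph $\cay(G;S)$ that is invariant under left
translations. Then $C$ is a hamiltonian circle if and only if $(G,C)$ is a standard
pair.
\end{thm}

\begin{thm}\label{Main}
\leavevmode
\begin{enumerate}
\item\label{Main-nec} Every vertex-transitive graph with a unique hamiltonian
circle~$C$ is a Cayley graph of a group~$G$, such that $(G,C)$ is a standard pair.
\item\label{Main-suff} For every standard pair $(G,C)$, there is an outerplanar
Cayley graph of~$G$ whose unique hamiltonian circle is~$C$.
\end{enumerate}
\end{thm}

Thus, a group has a Cayley graph with a unique hamiltonian circle if and only if it
has an outerplanar Cayley graph, and this happens precisely for the groups of
Definition~\ref{StandardDefn}. These are fundamental groups of finite graphs of
finite groups, so they are virtually free. The torsion-free case gives a positive
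answer to Question~\ref{MMq}(\ref{MMq-word}). In \cite{MM}, this was proved when
$n=2$, and when each generator occurs exactly twice in~$s$.

\begin{cor}\label{Free}
Let $S$ be a finite, symmetric generating set of~$F_n$, and let $s\in S$. Then
$\cay(F_n;s^{\pm1})$ is a hamiltonian circle in $\cay(F_n;S)$ if and only if $s$ is
the image of a surface word under an automorphism of~$F_n$.
\end{cor}

\begin{remark}
Corollary~\ref{Free} is a graph-theoretic counterpart of the known description of
the line patterns in~$F_n$ whose decomposition space is a circle
\cite{Otal,CM,Cashen}. Theorem~\ref{Invariant} is in the spirit of the theorem that
convergence groups on~$S^1$ are Fuchsian \cite{Tukia,Gabai,CJ}, and of the relation
between planar Cayley graphs and orbifolds in \cite{Geo}. We use none of these
results.
\end{remark}

The key step is the following result, which says that the \emph{circle} in
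Question~\ref{MMq}(\ref{MMq-outer}) always comes from an outerplanar graph.

\begin{thm}\label{Uncross}
Let $C$ be a hamiltonian circle in~$X$, and let $G$ be a group of automorphisms
of~$X$ that preserves~$C$ and has finitely many orbits on $V(X)$. Then there is a
$G$-invariant outerplanar graph~$Y$, with $V(Y)=V(X)$, whose unique hamiltonian
circle is~$C$.
\end{thm}

For the \emph{graph} itself, the answer is negative. An outerplanar graph with more
than three vertices is never $3$-connected, whereas here no amount of connectivity
forces a second hamiltonian circle:

\begin{thm}\label{Connected}
For every $n\ge2$, the group $F_n$ has a nonplanar, $(2n-1)$-connected Cayley graph
with a unique hamiltonian circle.
\end{thm}

There is also a counterexample of the least possible degree, namely~$3$ (see
Example~\ref{Cubic}).

After Theorem~\ref{Main}, it only remains to say which generating sets make a given
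standard circle unique. We do this with an algorithm rather than a list. The second
part of our last theorem explains why: any answer has to include a description of
all finite digraphs with a unique hamiltonian cycle.

\begin{thm}\label{Decide}
\leavevmode
\begin{enumerate}
\item\label{Decide-alg} There is an algorithm that takes a finite presentation of a
virtually free group~$G$ and a finite, symmetric generating set~$S$, and decides
whether $\cay(G;S)$ has a unique hamiltonian circle.
\item\label{Decide-hard} Given a digraph~$D$ on $N\ge3$ vertices and a directed
hamiltonian cycle of~$D$, one can construct in polynomial time a generating set~$S_D$
of~$F_{N+1}$, such that $\cay(F_{N+1};S_D)$ has a unique hamiltonian circle if and
only if $D$ has no other directed hamiltonian cycle.
\end{enumerate}
\end{thm}

It is NP-complete to decide whether a digraph with a given hamiltonian cycle has
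another one (see \cite{MIT}). So unique hamiltonicity is coNP-hard for Cayley graphs
of free groups. In particular, it has no characterization by certificates that can be
checked in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$.

We leave open the exact complexity, and also the following point, which arises
because the rank grows with the connectivity in Theorem~\ref{Connected}.

\begin{question}
For a fixed group, is there a bound on the connectivity of its Cayley graphs that
have a unique hamiltonian circle?
\end{question}

The paper is arranged as follows. Section~\ref{PrelimSect} has background on cuts,
outerplanar graphs, and orbifolds. Theorem~\ref{Uncross} is proved in
Section~\ref{UncrossSect}, and Section~\ref{GroupSect} deduces
Theorems~\ref{Invariant} and~\ref{Main} and Corollary~\ref{Free}.
Section~\ref{EgSect} constructs the examples that are not outerplanar, and
Section~\ref{DecideSect} proves Theorem~\ref{Decide}.

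\section{Preliminaries}\label{PrelimSect}

Apart from $2$-factors, all graphs are simple, connected, and locally finite, with at
least three vertices. For a symmetric subset~$B$ of a group~$G$, the graph
$\cay(G;B)$ has the edges $\{g,gb\}$, for $g\in G$ and $b\in B$. A \emph{Cayley graph
of~$G$} is $\cay(G;S)$ for a finite, symmetric generating set~$S$ with $1\notin S$.
We identify a hamiltonian circle with the $2$-factor formed by its edges.

\subsection{Cuts and hamiltonian circles}

For $U\subseteq V(X)$, let $\delta(U)=\delta_X(U)$ be the set of edges with exactly
one endpoint in~$U$. This is a \emph{cut} if $\emptyset\ne U\ne V(X)$, and it is a
\emph{bond} if, in addition, $U$ and its complement both induce connected subgraphs.

\begin{lem}[{\cite[Thm.~3]{KLT}}]\label{Cuts}
A $2$-factor~$C$ of~$X$ is a hamiltonian circle if and only if
\begin{enumerate}
\item\label{Cuts-even} the number of edges of~$C$ in each finite cut is even and
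nonzero, and
\item\label{Cuts-two} any two distinct edges of~$C$ are the only edges of~$C$ in some
finite cut.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Lem.~8.5.3]{Diestel}}]\label{Jump}
If $\delta(U)$ is finite, then every arc in~$|X|$ from a vertex in~$U$ to a vertex
outside~$U$ contains an edge of $\delta(U)$.
\end{lem}

\begin{lem}[{\cite{Dunwoody}, \cite[Prop.~4.1]{TW}}]\label{FewBonds}
Each edge belongs to only finitely many bonds of any given finite size.
\end{lem}

\begin{lem}\label{Arcs}
Delete two edges $e,f$ from a hamiltonian circle~$C$, and let $U$ be the vertex set
of one of the two resulting arcs. Then $\delta(U)$ is a finite bond, and it is the
only finite cut that meets~$C$ in $\{e,f\}$.
\end{lem}

\begin{proof}
Some finite cut meets~$C$ in $\{e,f\}$, by Lemma~\ref{Cuts}. Each arc lies on one
side of any such cut, by Lemma~\ref{Jump}, so the cut is $\delta(U)$. If $U'$ is a
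component of the subgraph induced by~$U$, then $\delta(U')\subseteq\delta(U)$, so
Lemma~\ref{Jump} gives $U'=U$. The same applies to the other arc.
\end{proof}

A hamiltonian circle gives $V(X)$ a cyclic order, up to reversal. After choosing a
direction, we use the usual notation $(u,v)$ and $(u,v]$ for intervals of vertices.
A pair of vertices \emph{crosses} $\{u,v\}$ if it has one element in $(u,v)$ and one
in $(v,u)$.

The next fact is standard (cf.\ \cite[\S2]{MM}).

\begin{lem}\label{Change}
\leavevmode
\begin{enumerate}
\item\label{Change-qi} If $\rho\colon V(X)\to V(X')$ is a quasi-isometry of graphs of
bounded degree, and $\delta_{X'}(U)$ is finite, then $\delta_X(\rho^{-1}(U))$ is
finite.
\item\label{Change-same} Suppose $X$ and~$X'$ have the same vertex set, and are
invariant under a group with finitely many orbits on this set. If a hamiltonian
circle of~$X$ is a $2$-factor of~$X'$, then it is a hamiltonian circle of~$X'$, with
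the same cyclic order.
\end{enumerate}
\end{lem}

\begin{proof}
The endpoints of each edge in $\delta_X(\rho^{-1}(U))$ are mapped to within a bounded
distance of $\delta_{X'}(U)$, and $\rho$ is finite-to-one. This
proves~(\ref{Change-qi}). In~(\ref{Change-same}), both graphs have finitely many
orbits of edges, so the identity map is a quasi-isometry. Hence, the same sets of
vertices determine finite cuts in the two graphs. Now apply Lemmas~\ref{Cuts}
and~\ref{Arcs}.
\end{proof}

To prove uniqueness, we use the equality case of Chv\'atal's toughness
condition~\cite{Chvatal}.

\begin{lem}\label{Tight}
Let $Z$ be a set of $m$ vertices, where $2\le m<\infty$. Suppose $V(X)\setminus Z$ is
partitioned into $m$ nonempty sets $U_1,\ldots,U_m$, with no edge between any two of
them. Then, in every hamiltonian circle, the two neighbours of each $z\in Z$ lie in
two different sets~$U_i$.
\end{lem}

\begin{proof}
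Each $\delta(U_i)$ is finite, so it contains at least two edges of the circle. As the
degrees of the vertices of~$Z$ in the circle add up to~$2m$, each $\delta(U_i)$
contains exactly two, and the circle has no edge inside~$Z$. If both neighbours
of~$z$ were in~$U_i$, then the circle would miss the finite cut
$\delta(U_i\cup\{z\})$.
\end{proof}

\subsection{Outerplanar graphs}

\begin{thm}[Heuer {\cite[Thm.~1.8]{Heuer}}]\label{HeuerThm}
An outerplanar graph has a unique hamiltonian circle, and has no $K_4$ minor.
\end{thm}

\begin{lem}\label{Faces}
Suppose $Y$ has a hamiltonian circle~$C$, and no two edges of~$Y$ cross. Then $|Y|$
embeds in a closed disk with boundary~$C$, so that every face is bounded by a finite
cycle. The cycles that bound faces are the induced cycles of~$Y$.
\end{lem}

\begin{proof}
Identify $C$ (which contains all of the ends) with the unit circle, and draw the
remaining edges as straight chords. This map is injective. It is also continuous: if
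points on a sequence of distinct edges converge to an end, then so do the endpoints
of these edges, and hence so do the chords. Since $|Y|$ is compact, we have an
embedding.

Each face~$F$ is open and convex, so $\partial F$ is a circle in~$|Y|$. The space of
ends is totally disconnected, so $\partial F$ contains an edge, and hence a
vertex~$u$. Suppose it also contains an end~$\omega$. An arc through~$F$ from $u$
to~$\omega$ separates the disk. So, if $U$ is the vertex set of one component of
$C\setminus\{u,\omega\}$, then all edges of $\delta(U)$ are incident with~$u$, and
exactly one of them is in~$C$. This contradicts Lemma~\ref{Cuts}(\ref{Cuts-even}).
Therefore $\partial F$ is a compact subset of~$Y$, so it is a finite cycle.

Since $F$ is convex, this cycle is induced. Conversely, there are no vertices in the
interior of any cycle, so the interior of an induced cycle is a face.
\end{proof}

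\subsection{Orbifolds}\label{OrbSect}

We need the following standard facts (see \cite[\S2]{Scott} and
\cite[Ch.~13]{Thurston}). Suppose a group~$G$ acts faithfully and simplicially on a
simply connected, triangulated surface~$\Sigma$ with nonempty boundary, with finite
stabilizers and compact quotient. Then $\orb=\Sigma/G$ is a compact, connected
$2$-orbifold with fundamental group~$G$ and boundary $\partial\orb=\partial\Sigma/G$.
Conversely, every compact, connected $2$-orbifold with nonempty boundary is obtained
in this way.

The underlying space of~$\orb$ is a compact surface, with finitely many cone points
in its interior. Its topological boundary is the union of $\partial\orb$ and the
\emph{mirrors}, and the mirrors carry finitely many corner points.

\section{From an invariant circle to an outerplanar graph}\label{UncrossSect}

In this section, we prove Theorem~\ref{Uncross}. We assign a length to each pair of
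vertices, so that the quadrilateral inequalities of Kalmanson \cite{Kalmanson} hold
strictly. Then $Y$ is a truncated version of Toussaint's relative neighbourhood graph
\cite{Toussaint}. The idea of obtaining an invariant noncrossing family from small
cuts goes back to Dunwoody \cite{Dunwoody}.

\begin{notation}
Let $X$, $C$, and~$G$ be as in Theorem~\ref{Uncross}. Let $d$ be the distance in~$X$,
let $\Delta$ be the maximum degree, and let $\lambda=1/(2\Delta)$. For distinct
vertices $u$ and~$v$, define
\[ \mu(u,v)=\sum_{\{x,y\}\text{ crosses }\{u,v\}}\lambda^{d(x,y)} . \]
The sum is over all pairs of vertices, adjacent or not. The function $\mu$ is
symmetric and $G$-invariant.
\end{notation}

\begin{lem}\label{Proper}
The values of $\mu$ are finite. For every vertex~$u$ and every real number~$R$, only
finitely many vertices~$v$ satisfy $\mu(u,v)\le R$.
\end{lem}

\begin{proof}
Let $U=(u,v]$, so $\delta(U)$ is a finite bond, by Lemma~\ref{Arcs}. We claim that
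\[ \lambda\bigl(|\delta(U)|-2\Delta\bigr)\le\mu(u,v)\le4\,|\delta(U)| . \]
The first inequality holds because every edge of $\delta(U)$ that is not incident
with $u$ or~$v$ crosses $\{u,v\}$. For the second, choose one endpoint of each edge
of $\delta(U)$. If $\{x,y\}$ crosses $\{u,v\}$, then a shortest path from $x$ to~$y$
passes through a chosen vertex~$z$, so
$\lambda^{d(x,y)}=\lambda^{d(x,z)}\lambda^{d(z,y)}$. The inequality follows, because
$\sum_x\lambda^{d(x,z)}\le\sum_{r\ge0}(\Delta\lambda)^r=2$.

For fixed~$u$, all of these bonds contain the edge of~$C$ that leaves~$u$ in the
positive direction, and different choices of~$v$ give different bonds. So
Lemma~\ref{FewBonds} completes the proof.
\end{proof}

\begin{lem}\label{Quad}
Let $u_1,u_2,u_3,u_4$ be distinct vertices in cyclic order, and write
$\mu_{ij}=\mu(u_i,u_j)$. Then
\[ \mu_{13}+\mu_{24}>\mu_{12}+\mu_{34}
   \quad\text{and}\quad
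   \mu_{13}+\mu_{24}>\mu_{23}+\mu_{14}. \]
\end{lem}

\begin{proof}
By symmetry, it is enough to prove the first inequality. Suppose $\{x,y\}$ crosses
$\{u_1,u_2\}$, with $x\in(u_1,u_2)$. Then $y$ belongs to
$(u_2,u_1)=(u_2,u_4)\cup(u_3,u_1)$, so $\{x,y\}$ crosses $\{u_2,u_4\}$ or
$\{u_1,u_3\}$. Likewise, a pair that crosses $\{u_3,u_4\}$ crosses one of these two
diagonals. A pair that crosses both $\{u_1,u_2\}$ and $\{u_3,u_4\}$ has one element
in $(u_1,u_2)$ and the other in $(u_3,u_4)$, so it crosses both diagonals. Thus, every
pair contributes at least as much to the left side as to the right. The pair
$\{u_1,u_3\}$ contributes only to the left.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Uncross}]
Let $R$ be the maximum of~$\mu$ on the edges of~$X$. (There are finitely many orbits
of edges.) Join distinct vertices $u$ and~$v$ in~$Y$ if $\mu(u,v)\le R$ and
\begin{equation}\label{RNG}
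\max\{\mu(u,z),\mu(z,v)\}\ge\mu(u,v)\quad\text{for all } z\notin\{u,v\}.
\end{equation}
Then $Y$ is $G$-invariant, and it is locally finite by Lemma~\ref{Proper}. It
contains~$C$, because $\mu$ vanishes on the edges of~$C$.

By Lemma~\ref{Proper}, the function $\mu$ takes only finitely many values in $[0,R]$.
If $\mu(u,v)\le R$ and $\{u,v\}$ is not an edge of~$Y$, then $\mu(u,z)$ and $\mu(z,v)$
are both smaller than $\mu(u,v)$ for some~$z$. So induction shows that every pair with
$\mu(u,v)\le R$ is joined by a path in~$Y$. This applies to the edges of~$X$, so $Y$
is connected. By Lemma~\ref{Change}(\ref{Change-same}), $C$ is a hamiltonian circle
of~$Y$, with the same cyclic order.

Suppose two edges $\{u_1,u_3\}$ and $\{u_2,u_4\}$ of~$Y$ cross. We may assume
$\mu_{13}\ge\mu_{24}$. Apply \eqref{RNG} to the first edge, with $z=u_2$. After
interchanging $u_1$ and~$u_3$ if necessary, we get $\mu_{12}\ge\mu_{13}$. Then the
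first inequality of Lemma~\ref{Quad} gives
\[ \mu_{34}<\mu_{24}\le\mu_{13}. \]
Now \eqref{RNG} for the first edge, with $z=u_4$, gives $\mu_{14}\ge\mu_{13}$. For the
second edge, with $z=u_3$, it gives $\mu_{23}\ge\mu_{24}$. Adding these contradicts
the second inequality of Lemma~\ref{Quad}.

So no two edges cross, and we are done by Lemma~\ref{Faces} and
Theorem~\ref{HeuerThm}.
\end{proof}

\section{The groups and their circles}\label{GroupSect}

We first interpret Definition~\ref{StandardDefn} geometrically.

\begin{notation}\label{OrbPair}
Let $\orb=\Sigma/G$ be as in Subsection~\ref{OrbSect}, and assume that $\partial\orb$
is connected and $|G|\ge3$. Choose $p\in\partial\orb$ that is not on a mirror. The
group~$G$ acts freely and transitively on the preimage of~$p$, so choosing a lift
of~$p$ identifies this preimage with~$G$. These points divide $\partial\Sigma$ into the
edges of a $2$-regular graph~$C_\orb$ on~$G$. (It is simple, because either $\Sigma$
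is a disk or every component of $\partial\Sigma$ is a line.)
\end{notation}

\begin{lem}\label{OrbStandard}
Up to isomorphism, the pairs $(G,C_\orb)$ are precisely the standard pairs.
\end{lem}

\begin{proof}
The boundary $\partial\orb$ is either a circle or an interval with both endpoints on
mirrors. In either case, it lies on one boundary circle of the underlying surface,
and all other boundary circles consist of mirrors.

Assume $\partial\orb$ is a circle. Then $C_\orb=\cay(G;s^{\pm1})$, where $s$ is the
loop around $\partial\orb$. By the classification of surfaces, the orbifolds of this
kind are the boundary connected sums of the following pieces:
\begin{itemize}
\item one surface with a single boundary circle, whose group is $F_n$ and whose
boundary loop is a surface word~$u$;
\item disks with one cone point, whose groups are $\langle x_i\rangle$ and whose
boundary loops are~$x_i$;
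\item annuli in which one circle is a mirror with corners of orders $m_1,\ldots,m_k$,
whose groups are $L_j$ and whose boundary loops are~$e_j$.
\end{itemize}
By van Kampen's Theorem, $G$ is the free product~$K$ of these groups, and $s$ is the
product~$w$ of the boundary loops.

Assume $\partial\orb$ is an interval. Then $C_\orb=\cay(G;a,b)$, where $a$ and~$b$
are represented by travelling from~$p$ along $\partial\orb$ to one of its endpoints,
reflecting, and returning. Consider a disk whose topological boundary consists of an
interval of orbifold boundary and an arc of mirrors with corners of orders
$m_1,\ldots,m_k$. Its group is $W(m_1,\ldots,m_k)$, and the reflections at the
endpoints of the interval are $c_0$ and~$c_k$. The orbifolds of the present kind are
the boundary connected sums of such a disk with an orbifold of the previous kind
(whose group may now have any order). We may make the attachment between~$p$ and the
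endpoint that belongs to~$c_k$. Then $G=K*W(m_1,\ldots,m_k)$, $a=c_0$, and
$b=wc_kw^{-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Invariant}]
Let $X=\cay(G;S)$.

($\Rightarrow$) Let $Y$ be the graph constructed in the proof of
Theorem~\ref{Uncross}, and embed $|Y|$ in a disk as in Lemma~\ref{Faces}. Let $\Sigma$
be the disk with the ends of~$Y$ removed. This is a convex set, so it is a simply
connected surface, and its boundary is the $2$-factor~$C$.

The vertices, edges, and faces of~$Y$ make $\Sigma$ into a locally finite polygonal
complex. Since $G$ permutes the induced cycles of~$Y$, it permutes the faces, so it
acts simplicially on the barycentric subdivision. The action is faithful and has
finite stabilizers, because $G$ is free on $V(Y)$. It has compact quotient, because
$G$ is transitive on $V(Y)$. Transitivity also implies that the boundary $C/G$ of
$\orb=\Sigma/G$ is connected. Taking $p$ to be the image of the vertices, we have
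$C=C_\orb$. So Lemma~\ref{OrbStandard} applies.

($\Leftarrow$) By Lemma~\ref{OrbStandard}, we may assume $C=C_\orb$, in
Notation~\ref{OrbPair}. Choose a $G$-invariant triangulation of~$\Sigma$ whose vertex
set contains the orbit~$G$, and let $\Theta$ be its $1$-skeleton. The inclusion of
$V(X)=G$ into $V(\Theta)$ is a quasi-isometry. Choose a retraction
$\rho\colon V(\Theta)\to G$ that moves points a bounded distance, and sends each vertex
lying on an edge of~$C$ to an endpoint of that edge. We verify the two conditions of
Lemma~\ref{Cuts}.

(\ref{Cuts-even}) Let $\delta_X(U)$ be a finite cut, and let $B=\rho^{-1}(U)$. Then
$\delta_\Theta(B)$ is finite, by Lemma~\ref{Change}(\ref{Change-qi}). Every triangle
contains $0$ or~$2$ of its edges. Joining the midpoints of these edges across the
triangles produces finitely many disjoint curves, each of which is either closed or an
arc with both endpoints on $\partial\Sigma$. An edge of~$C$ contains an odd number of
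these endpoints if it is in $\delta_X(U)$, and contains none otherwise. So $C$ has an
even number of edges in $\delta_X(U)$.

If this number is~$0$, then all of the curves are closed. Each of them bounds a disk in
the interior of~$\Sigma$, because $\Sigma$ is simply connected. Hence, any path
in~$\Theta$ between two vertices of $\partial\Sigma$ crosses $\delta_\Theta(B)$ an even
number of times. This is impossible, since $\emptyset\ne U\ne G$.

(\ref{Cuts-two}) Let $e$ and~$f$ be distinct edges of~$C$, and choose edges
$e'\subseteq e$ and $f'\subseteq f$ of~$\Theta$. Join the midpoint of~$e'$ to the
midpoint of~$f'$ by an arc that follows a path in the dual graph of the triangulation.
Every triangle contains $0$ or~$2$ of the edges that this arc meets. Since $\Sigma$ is
simply connected, these edges form a finite cut $\delta_\Theta(B)$. Its only edges on
$\partial\Sigma$ are $e'$ and~$f'$. So $\delta_X(B\cap G)$ meets~$C$ in $\{e,f\}$, and
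it is finite by Lemma~\ref{Change}(\ref{Change-qi}).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
(\ref{Main-nec}) Let $\Gamma$ be the automorphism group of the graph. By uniqueness,
$\Gamma$ preserves~$C$, so each of its elements preserves or reverses the cyclic order.
Let $\Gamma^+$ be the subgroup that preserves it. If $g\in\Gamma^+$ fixes a vertex~$v$,
then $g$ preserves a linear order on the remaining vertices. It also permutes the
finite set of vertices at each given distance from~$v$. So $g$ is trivial. Thus,
$\Gamma^+$ acts freely on the vertices.

If the stabilizer $\Gamma_v$ is trivial, let $G=\Gamma$. Otherwise, we have
$\Gamma=\Gamma^+\Gamma_v$, so $\Gamma^+$ is transitive, and we let $G=\Gamma^+$. In
both cases, $G$ acts freely and transitively on the vertices. So the graph is a Cayley
graph of~$G$, and Theorem~\ref{Invariant} applies.

(\ref{Main-suff}) Choose any Cayley graph of~$G$ that contains~$C$. By
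Theorem~\ref{Invariant}, $C$ is a hamiltonian circle in it. The graph~$Y$ provided by
Theorem~\ref{Uncross} is invariant under left translations, so it is a Cayley graph
of~$G$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Free}]
Since $F_n$ is torsion free, a standard pair on this group is of the first type, with
$r=t=0$. So Theorem~\ref{Invariant} says that $\cay(F_n;s^{\pm1})$ is a hamiltonian
circle if and only if an automorphism takes a surface word~$u$ to $s$ or~$s^{-1}$.
Finally, $u$ is taken to~$u^{-1}$ by $a_i\mapsto a_{n+1-i}^{-1}$ if it is a product of
squares, and by $a_i\mapsto a_{n+1-i}$ if it is a product of commutators.
\end{proof}

\section{Some examples that are not outerplanar}\label{EgSect}

\begin{example}\label{Cubic}
Let $G=W(4,2)$ and $c=c_0c_1c_0$. We show that the cubic graph $X=\cay(G;c_0,c,c_2)$
has a unique hamiltonian circle, but is not outerplanar.

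Theorem~\ref{Invariant} provides the hamiltonian circle $C=\cay(G;c_0,c_2)$. The
group~$G$ is the free product of the dihedral group $H=\langle c_0,c_1\rangle$ of
order~$8$ and the group $\langle c_1,c_2\rangle$ of order~$4$, amalgamated over
$\langle c_1\rangle$. Each coset $gH$ induces an $8$-cycle whose edges are alternately
labelled $c_0$ and~$c$. Contracting these cycles gives a tree with doubled edges, in
which the parallel pairs are the $c_2$-edges at $g$ and~$gc_1$. So a \emph{branch}
of~$X$ is attached to~$H$ at each of the four cosets $h\langle c_1\rangle$, by a cut
with two edges.

It follows that any hamiltonian circle~$C'$ contains all of the $c_2$-edges. It
therefore meets each $8$-cycle in a perfect matching. If $C'\ne C$, then we may assume,
after a translation, that this matching consists of the $c$-edges on~$H$. Since
$cc_1=(c_0c_1)^2$ has order~$2$, the group $J=\langle c,c_1\rangle$ has order~$4$. Let
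$U$ be the union of~$J$ and the two branches attached to~$J$. Then $\delta(U)$ consists
of $c_0$-edges of~$H$, so it is a finite cut that misses~$C'$. This is a contradiction.

Contracting each branch at~$H$ to an edge shows that $\cay(H;c_0,c,c_1)$ is a minor
of~$X$. Like every finite simple cubic graph, it has a $K_4$ minor. So $X$ is not
outerplanar, by Theorem~\ref{HeuerThm}.
\end{example}

\begin{notation}\label{TreeNot}
For a free group with a given basis, $T$ is the corresponding Cayley tree. For each
letter~$x$ (a basis element or its inverse), $T_x$ is the set of reduced words that
begin with~$x$. These sets are the components of $T-1$.
\end{notation}

\begin{proof}[\bf Proof of Theorem~\ref{Connected}]
Let $w=a_1^2\cdots a_n^2$, and let $Q$ be the set of prefixes of~$w$ other than $1$
and~$w$. So $Q$ is a path in~$T_{a_1}$ with $2n-1$ vertices. Let $X=\cay(F_n;S)$, where
\[ S=\{w^{\pm1}\}\cup
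   \Bigl(\bigl\{\,p\,x\,q^{-1}\mid p,q\in Q,\ x\in A^{\pm1}\cup\{1\}\,\bigr\}
   \setminus\{1\}\Bigr). \]
In other words, distinct vertices $u$ and~$v$ are adjacent if $v=uw^{\pm1}$, or if the
paths $uQ$ and~$vQ$ are at distance at most~$1$ in~$T$.

\medskip
(connectivity) For $g\in F_n$, let $B_g=gQ^{-1}=\{\,v\mid g\in vQ\,\}$. These sets have
$2n-1$ elements each, and they cover~$F_n$. If $g$ and~$h$ are adjacent in~$T$, then
$B_g\cup B_h$ is a clique. After deleting at most $2n-2$ vertices, every $B_g$ is still
nonempty, so the graph is still connected. Hence, $S$ generates~$F_n$, and $X$ is
$(2n-1)$-connected.

The path $Q$ has only one edge labelled~$a_1$, so $|B_1\cap B_{a_1}|=1$. Therefore,
$X$ has a clique with $4n-3\ge5$ vertices, so it is not planar.

\medskip
(uniqueness) We know that $C=\cay(F_n;w^{\pm1})$ is a hamiltonian circle of~$X$. For
each vertex~$v$, let $P(v)=\{v\}\cup vQ$, which is a path in~$T$ with $2n$ vertices.
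Define
\[ Z=\{\,v\mid 1\in P(v)\,\}
   \quad\text{and}\quad
   U_x=\{\,v\mid P(v)\subseteq T_x\,\}\ \text{ for $x\in A^{\pm1}$}. \]
Then $|Z|=2n$, and the $2n$ nonempty sets $U_x$ partition $F_n\setminus Z$.

If $u$ and~$v$ are adjacent in~$X$, then $P(u)$ and $P(v)$ are at distance at most~$1$
in~$T$. (When $v=uw$, the last vertex of $P(u)$ is adjacent to the first vertex of
$P(v)$.) Different sets $T_x$ are at distance~$2$, so no edge of~$X$ joins different
sets~$U_x$. Hence, Lemma~\ref{Tight} applies.

We have $1\in Z$. Let $v$ be a neighbour of~$1$ other than~$w^{-1}$. Either $v=w$, or
$vQ$ is at distance at most~$1$ from~$Q$. In both cases, $P(v)$ meets
$T_{a_1}\cup\{1\}$, so $v\in U_{a_1}\cup Z$. Lemma~\ref{Tight} therefore forces every
hamiltonian circle to use the edge $\{1,w^{-1}\}$. Translates of hamiltonian circles
are hamiltonian circles, so every hamiltonian circle contains all translates of this
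edge, and is equal to~$C$.
\end{proof}

\section{Recognizing the generating sets}\label{DecideSect}

\subsection{An algorithm}

We apply Rabin's Theorem \cite{Rabin}, in the manner of Muller and Schupp \cite{MS}.
It states that the monadic second-order theory of the complete $m$-ary tree, with its
successor functions, is decidable (uniformly in~$m$).

\begin{proof}[\bf Proof of Theorem~\ref{Decide}(\ref{Decide-alg})]
Enumerate the subgroups of finite index in~$G$, compute their Reidemeister--Schreier
presentations, and search in parallel for Tietze transformations that remove all
relators. This finds a free subgroup~$F$ of finite index, a basis of~$F$, and a right
transversal~$R$. For $r\in R$ and $s\in S$, it also gives an equation $rs=ur'$, where
$u$ is a word in the basis and $r'\in R$.

Thus, $G$ is identified with $F\times R$, and right multiplication by each element
of~$S$ is definable in the tree of reduced words of~$F$. Sets of vertices and sets of
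edges of $\cay(G;S)$ are coded by finite tuples of subsets of this tree. Monadic
second-order logic on the tree can say that a set is finite. It can also say that a
finite set has even cardinality, by running through the set in lexicographic order.
So Lemma~\ref{Cuts} expresses ``there is exactly one hamiltonian circle'' as a sentence
that we can compute, and Rabin's Theorem decides it.
\end{proof}

\subsection{Encoding a finite digraph}

\begin{notation}
Let $D$ be a digraph without loops on the vertex set $\{1,\ldots,N\}$, where $N\ge3$
and vertices are read modulo~$N$. Label it so that the given hamiltonian cycle consists
of the arcs $i\to i-1$. Let $F$ be the free group with basis $z,a_1,\ldots,a_N$. For
$1\le i,j\le N$, put
\[ w=z^2a_1^2\cdots a_N^2,\qquad q_i=z^2a_1^2\cdots a_{i-1}^2a_i, \]
and
\[ t_{ij}=q_iq_j^{-1}w=(z^2a_1^2\cdots a_{i-1}^2a_i)\,(a_ja_{j+1}^2\cdots a_N^2). \]
The last expression is a reduced word, and we call its two factors the \emph{prefix}
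and the \emph{suffix}. Note that $t_{ii}=w$, and that $z,q_1,\ldots,q_N$ is another
basis of~$F$. Let
\begin{align*}
S^+&=\{\,t_{ij}\mid i\to j-1\text{ is an arc of }D\,\},\\
S_D&=\bigl(S^+\cup\{z,\ za_1z^{-1},\ldots,za_Nz^{-1}\}\bigr)^{\pm1}.
\end{align*}
This is a generating set that can be written down in polynomial time. By
Corollary~\ref{Free}, the graph $X=\cay(F;S_D)$ has the hamiltonian circle
$C=\cay(F;w^{\pm1})$.

Using Notation~\ref{TreeNot} for the basis $z,a_1,\ldots,a_N$, we partition~$F$ into
the sets
\begin{align*}
R_k&=T_{a_k^{-1}}\cup T_{a_{k+1}}\qquad(1\le k<N),\\
R_N&=T_{a_N^{-1}}\cup\{1\}\cup T_z\cup T_{z^{-1}}\cup T_{a_1}.
\end{align*}
Each $\delta_X(R_k)$ is finite, by Lemma~\ref{Change}(\ref{Change-qi}).
\end{notation}

\begin{lem}\label{Passes}
Suppose $v$ and $vt_{ij}$ are in different sets~$R_k$. Then one of the following holds:
\begin{enumerate}
\item\label{Passes-mid} $v=q_i^{-1}\in R_i$ and $vt_{ij}\in R_{j-1}$;
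\item\label{Passes-pre} $v=q_k^{-1}\in R_k$ and $vt_{ij}\in R_{k-1}$, for some $k<i$;
\item\label{Passes-suf} $v\in R_k$ and $vt_{ij}=q_k^{-1}w\in R_{k-1}$, for some $k>j$.
\end{enumerate}
\end{lem}

\begin{proof}
The path in~$T$ from $v$ to~$vt_{ij}$ must contain~$1$. It cannot begin or end there,
since then both endpoints would be in~$R_N$. So it passes through~$1$ between two
consecutive letters $x$ and~$y$ of~$t_{ij}$, and we have $v\in T_{x^{-1}}$ and
$vt_{ij}\in T_y$. If $xy$ is $zz$, $za_1$, or $a_ka_{k+1}$, then these two sets are in
the same part of the partition. Hence, $xy$ is either the junction of the prefix and the
suffix, or a square $a_k^2$ in the prefix, or a square $a_k^2$ in the suffix. These are
the three cases listed.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Decide}(\ref{Decide-hard})]
Suppose first that $D$ has another hamiltonian cycle, with arcs $i\to\sigma(i)$. By
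Lemma~\ref{Passes}, the only edges of~$C$ between different sets~$R_k$ are the $N$ edges
$\{q_k^{-1},q_k^{-1}w\}$. Deleting them leaves $N$ arcs. By Lemma~\ref{Jump}, their
vertex sets are $R_1,\ldots,R_N$, and the arc on~$R_k$ runs from $q_k^{-1}$ to
$q_{k+1}^{-1}w$. For each~$i$, add the edge
\[ \{q_i^{-1},\ q_{\sigma(i)+1}^{-1}w\}, \]
which is labelled by $t_{i,\sigma(i)+1}\in S^+$. It joins the start of the arc on~$R_i$
to the finish of the arc on~$R_{\sigma(i)}$. Since $\sigma$ is an $N$-cycle, the result
is a hamiltonian circle, and it is different from~$C$.

Conversely, suppose $X$ has a hamiltonian circle $C'\ne C$.

\step{1}{There is a permutation~$f$ of~$F$, with $f(v)\in vS^+$, such that the edges
of~$C'$ are the pairs $\{v,f(v)\}$.}

Let $H=\langle a_1,\ldots,a_N\rangle$, so $S^+\subseteq z^2H$. The Bass--Serre tree of
$F=H*\langle z\rangle$ has the cosets $gH$ as vertices, and has an edge $\epsilon_g$
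from $gH$ to~$gzH$ for each $g\in F$. To each $v\in F$, associate the path
\[ P(v)=(vH,\ vzH,\ vz^2H). \]
The paths of adjacent vertices of~$X$ intersect. Also, $P(v)$ contains $\epsilon_1$ if
and only if $v$ is in $Z=\{1,z^{-1}\}$. Partition $F\setminus Z$ into $U^-$ and~$U^+$,
according to whether $P(v)$ lies on the side of~$\epsilon_1$ that contains $H$ or the
side that contains~$zH$. These sets are nonempty, and no edge joins them, so
Lemma~\ref{Tight} applies.

If $v$ is a neighbour of~$1$ that is not in $(S^+)^{-1}$, then $P(v)$ contains $zH$
or~$z^2H$, so $v\notin U^-$. If $v$ is a neighbour of~$z^{-1}$ that is not in
$z^{-1}S^+$, then $P(v)$ contains $H$ or~$z^{-1}H$, so $v\notin U^+$. Hence, in every
hamiltonian circle, $1$ has a neighbour in $(S^+)^{-1}$, and $z^{-1}$ has a neighbour in
$z^{-1}S^+$. Applying this to the translates of~$C'$ shows that every vertex~$v$ has a
$C'$-neighbour in $vS^+$ and a $C'$-neighbour in $v(S^+)^{-1}$. These two sets are
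disjoint, as we see from the exponent sum of~$z$. This completes the step.

\medskip
Define a permutation $\varphi$ of~$F$ by $\varphi(v)=f(v)w^{-1}$. If $\varphi(v)\ne v$,
then $\varphi(v)=vq_iq_j^{-1}$ for a unique pair $i\ne j$. In this case, we call
$v\mapsto\varphi(v)$ a \emph{move}, with \emph{pivot} $vq_i=\varphi(v)q_j$. There is at
least one move, because $C'\ne C$.

\step{2}{For all $h$ and~$k$, a move with pivot~$h$ starts at $hq_k^{-1}$ if and only if
a move with pivot~$h$ finishes at $hq_k^{-1}$.}

In the Cayley tree of the basis $z,q_1,\ldots,q_N$, a move is a path of length~$2$ whose
midpoint is the pivot. Let $U$ be one side of the edge $\{hq_k^{-1},h\}$ of this tree.
The moves that cross this edge are precisely those mentioned in the statement. At most
one of them starts at $hq_k^{-1}$, and at most one finishes there. So it suffices to show
that their total number is even.

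The cut $\delta_X(U)$ is finite, by Lemma~\ref{Change}(\ref{Change-qi}). Since
$f(v)=\varphi(v)w$, the set~$U$ separates $v$ from $\varphi(v)$ if and only if
$\delta_X(U)$ contains exactly one of the edges $\{v,f(v)\}$ and
$\{\varphi(v),\varphi(v)w\}$. As $v$ varies, these run once through the edges of~$C'$
and of~$C$, respectively. Both circles have an even number of edges in $\delta_X(U)$, so
the step is complete.

\step{3}{The digraph~$D$ has another hamiltonian cycle.}

After a translation, we may assume that some move has pivot~$1$. Let $\pi(i)=j$ if
$q_i^{-1}\mapsto q_j^{-1}$ is a move with pivot~$1$. Let $\pi(i)=i$ if no move with
pivot~$1$ starts at~$q_i^{-1}$. By Step~2, $\pi$ is a nontrivial permutation of
$\{1,\ldots,N\}$. So $\sigma(i)=\pi(i)-1$ defines a permutation that is different from
$i\mapsto i-1$, and every $i\to\sigma(i)$ is an arc of~$D$. It remains to show that
$\sigma$ is an $N$-cycle.

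We claim that every edge $\{v,f(v)\}$ between different parts of the partition joins
$R_k$ to $R_{\sigma(k)}$, for some~$k$. Write $f(v)=vt_{ij}$, and consider the three
cases of Lemma~\ref{Passes}.
\begin{itemize}
\item In case~(\ref{Passes-mid}), we have $\pi(i)=j$, so $j-1=\sigma(i)$.
\item In case~(\ref{Passes-pre}), the move that starts at $v=q_k^{-1}$ (if there is one)
has pivot $q_k^{-1}q_i\ne1$. So $\pi(k)=k$, which means $k-1=\sigma(k)$.
\item In case~(\ref{Passes-suf}), the move that finishes at $\varphi(v)=q_k^{-1}$ (if
there is one) has pivot $q_k^{-1}q_j\ne1$. By Step~2, we again have $\pi(k)=k$.
\end{itemize}
This proves the claim. If $\sigma$ had an orbit $J\ne\{1,\ldots,N\}$, then $C'$ would
therefore miss the finite cut $\delta_X\bigl(\bigcup_{k\in J}R_k\bigr)$, contrary to
Lemma~\ref{Cuts}(\ref{Cuts-even}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cashen} C.\,H.\,Cashen,
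Splitting line patterns in free groups,
\emph{Algebr. Geom. Topol.} 16 (2016). arXiv:1009.2492.

\bibitem{CM} C.\,H.\,Cashen and N.\,Macura,
Line patterns in free groups,
\emph{Geom. Topol.} 15 (2011). arXiv:1006.2123.

\bibitem{CJ} A.\,Casson and D.\,Jungreis,
Convergence groups and Seifert fibered 3-manifolds,
\emph{Invent. Math.} 118 (1994) 441--456.

\bibitem{Chvatal} V.\,Chv\'atal,
Tough graphs and hamiltonian circuits,
\emph{Discrete Math.} 5 (1973) 215--228.

\bibitem{Diestel} R.\,Diestel,
\emph{Graph Theory}, 4th ed., Springer, 2010.

\bibitem{Dunwoody} M.\,J.\,Dunwoody,
Cutting up graphs,
\emph{Combinatorica} 2 (1982) 15--23.

\bibitem{Gabai} D.\,Gabai,
Convergence groups are Fuchsian groups,
\emph{Ann. of Math.} 136 (1992) 447--510.

\bibitem{Geo} A.\,Georgakopoulos,
On planar Cayley graphs and Kleinian groups. arXiv:1905.06669.

\bibitem{Heuer} K.\,Heuer,
Hamiltonicity in locally finite graphs: two extensions and a counterexample,
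\emph{Electron. J. Combin.} 25(3) (2018) \#P3.13.

\bibitem{Kalmanson} K.\,Kalmanson,
Edgeconvex circuits and the traveling salesman problem,
\emph{Canad. J. Math.} 27 (1975) 1000--1010.

\bibitem{KLT} A.\,K\"undgen, B.\,Li, and C.\,Thomassen,
Cycles through all finite vertex sets in infinite graphs,
\emph{European J. Combin.} 65 (2017) 259--275.

\bibitem{LLN} H.\,Liu, X.\,Liu, and B.\,Ning,
Every $r$-regular Hamiltonian graph with $r\ge17$ contains a second Hamilton cycle.
arXiv:2611.06985.

\bibitem{MM} B.\,Miraftab and D.\,W.\,Morris,
On vertex-transitive graphs with a unique hamiltonian cycle. arXiv:2303.11124.

\bibitem{MIT} MIT Hardness Group, J.\,Brunner, L.\,Chung, E.\,D.\,Demaine,
J.\,Diomidova, D.\,Hendrickson, and A.\,Tockman,
ASP-completeness of Hamiltonicity in grid graphs, with applications to loop puzzles.
arXiv:2405.08377.

\bibitem{MS} D.\,E.\,Muller and P.\,E.\,Schupp,
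The theory of ends, pushdown automata, and second-order logic,
\emph{Theoret. Comput. Sci.} 37 (1985) 51--75.

\bibitem{Otal} J.-P.\,Otal,
Certaines relations d'\'equivalence sur l'ensemble des bouts d'un groupe libre,
\emph{J. London Math. Soc.} 46 (1992) 123--139.

\bibitem{Rabin} M.\,O.\,Rabin,
Decidability of second-order theories and automata on infinite trees,
\emph{Trans. Amer. Math. Soc.} 141 (1969) 1--35.

\bibitem{SW} M.\,\v{S}ajna and A.\,Wagner,
On Sheehan's conjecture for graphs with symmetry,
\emph{J. Graph Theory} 80 (2015) 43--57.

\bibitem{Scott} P.\,Scott,
The geometries of 3-manifolds,
\emph{Bull. London Math. Soc.} 15 (1983) 401--487.

\bibitem{Sheehan} J.\,Sheehan,
The multiplicity of Hamiltonian circuits in a graph,
in \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975, 477--480.

\bibitem{TW} C.\,Thomassen and W.\,Woess,
Vertex-transitive graphs and accessibility,
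\emph{J. Combin. Theory Ser. B} 58 (1993) 248--268.

\bibitem{Thurston} W.\,P.\,Thurston,
\emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1980.

\bibitem{Toussaint} G.\,T.\,Toussaint,
The relative neighbourhood graph of a finite planar set,
\emph{Pattern Recognition} 12 (1980) 261--268.

\bibitem{Tukia} P.\,Tukia,
Homeomorphic conjugates of Fuchsian groups,
\emph{J. Reine Angew. Math.} 391 (1988) 1--54.

\end{thebibliography}

\end{document}
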